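# Thermal re-emission from rotating quasi black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infrared faintness of Sgr A* constrains the compactness and absorption of any surface that might replace its horizon. Existing constraints of this kind assume that lensing keeps the surface at one temperature, and include rotation at most through an escape probability. We solve the underlying radiative transfer problem for a Kerr exterior of any subextremal spin, with absorption, specular reflection, arbitrarily delayed re-emission and any distribution of the accretion flow. We obtain a lower bound on the steady luminosity at every radius, and a formula with a proved error bound when the compactness parameter $\mu$ is small. Heat diffuses over the surface at a rate proportional to $\mu\ln(1/\mu)$. This determines the equilibrium pattern of a rotating surface and the time needed to reach it, which had been left open. That time is only logarithmically shorter than the escape time, so the assumption of fast thermalization fails. The surface also radiates part of its rotational energy. For $a=0.94M$ and accretion within $30^\circ$ of the equator, the coefficient $27/8$ of the usual constraint is replaced by a number above 25, multiplying the corotating accretion power.

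## I. Introduction

A black hole can swallow the energy of an accretion flow without returning any of it. An object with a surface should heat up and shine. This difference underlies one of the few electromagnetic tests that can probe distances very close to the gravitational radius [2,3]. Its strength depends on a theoretical question: how much of the accreted energy comes back out, and when?

Lensing delays the emission, because most rays that leave an ultracompact surface fall back onto it [4,5]. Carballo-Rubio, Di Filippo, Liberati and Visser [1] showed that absorption then has a large effect. For a nonrotating object of radius $R$, with $\mu=1-2M/R\ll1$, they found the steady luminosity

$$
\frac{L_\infty}{\dot M}=\frac{(1-\Gamma)\tilde\Gamma p}{\kappa+\tilde\Gamma p},\qquad p\simeq\frac{27}{8}\mu. \tag{1}
$$

Here $\kappa$, $\Gamma$ and $\tilde\Gamma$ are the absorbed, reflected and thermally re-emitted fractions. For Sgr A* this gave $\mu/\kappa\lesssim10^{-2}$. The same authors later applied the model to the Event Horizon Telescope analysis [6,7] and added delayed re-emission [8].

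These calculations treat the surface as a single zone, on the grounds that lensed rays couple its different parts quickly [1,3]. Zulianello et al. [9] computed escape probabilities in the Kerr geometry, building on [10], but assumed thermalization and inserted the results in the one-zone formula. Ref. [8] notes that both the equilibrium pattern of a rotating surface and the timescale on which it arises are unknown.

We answer both questions and replace Eq. (1) with a formula valid for any subextremal spin. Sec. II describes the model and follows individual rays. Sec. III solves the transfer equation and applies it to Sgr A*. The main results are Eqs. (23) and (27).

The transport mechanism has a known analogue. A rarefied gas between diffusely reflecting plates spreads with a logarithmically enhanced diffusivity [11,12]. Here gravity replaces the second plate and the photon region cuts off the longest flights.

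## II. Rotating quasi black holes

### A. Phenomenological description of the surface

We set $G=c=1$ and take the exterior to be Kerr with $0\le a<M$, as in [9]. Radiation is a test field in geometric optics, and the exterior is transparent. In Boyer–Lindquist coordinates, with the surface at $r=R>r_+$, we write

$$
x=\cos\theta,\quad \Delta=(r-r_+)(r-r_-),\quad \Delta_R=\Delta(R),\quad \zeta=r_+-r_-,\quad \Sigma=R^2+a^2x^2 .
$$

The model has the following ingredients.

1. *Size*, $\mu=\Delta_R/\zeta^2$. For small $\mu$, the proper distance to the would-be horizon is $\ell\simeq2\sqrt{\Sigma\mu}$. At $a=0$ this $\mu$ agrees to leading order with that of Eq. (1). We write $\Lambda=\ln(1/\mu)$.

2. *Angular velocity*, $\Omega=a/(R^2+a^2)$. This rigid rotation is timelike for every $R>r_+$ and tends to that of the horizon. The rest frame of the surface is Carter's frame, with redshift factor $N=\sqrt{\Delta_R\Sigma}/(R^2+a^2)$. A particle with constants $E$ and $L_z$ has local energy $(E-\Omega L_z)/N$. We call $E-\Omega L_z$ its corotating energy.

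3. *Surface coefficients*, $\kappa+\Gamma+\tilde\Gamma=1$, with $\tilde\Gamma>0$. These constants refer to the local rest frame. Reflection is specular. The thermalized fraction is re-emitted at the same point of the surface, with isotropic intensity (Lambert's law).

4. *Delay*, $t_{\rm d}\ge0$. This is the time between thermalization and re-emission. Its probability distribution is arbitrary.

5. *Accretion*, $W=\dot M-\Omega\dot J$. This is the corotating power of a flow that delivers energy at a rate $\dot M$ and angular momentum at a rate $\dot J$. As in [1], the part of the flow reflected at first impact is not counted as thermal emission.

The proper area element is $\mathrm dA=(R^2+a^2)\,\mathrm dx\,\mathrm d\varphi$. An element with bolometric intensity $I$ emits corotating power $\pi(N^4I)\,\mathrm dA/N^2$. By Liouville's theorem, $N^4I$ is the same at both ends of a ray. The natural surface average is therefore

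$$
\langle f\rangle=\int_{-1}^1 f\,\frac{\mathrm dx}{\Sigma}\Big/\int_{-1}^1\frac{\mathrm dx}{\Sigma}. \tag{2}
$$

We describe the distribution of $W$ in latitude by a density $j(x)\ge0$ with $\langle j\rangle=1$. In estimates we set $M=1$. The constants $c,C>0$ and the symbols $O(\cdot)$ depend only on $a/M$ and $\Gamma$.

### B. Escaping rays

In Mino time $\sigma$, null geodesics with Carter constant $K=k^2$ obey [13,14]

$$
\Big(\frac{\mathrm dr}{\mathrm d\sigma}\Big)^2=X^2-k^2\Delta,\qquad
\Big(\frac{\mathrm dx}{\mathrm d\sigma}\Big)^2=(1-x^2)k^2-Y^2,\qquad
\frac{\mathrm dt}{\mathrm d\sigma}=\frac{(r^2+a^2)X}{\Delta}+aY, \tag{3}
$$

where $X=(r^2+a^2)E-aL_z$ and $Y=L_z-aE(1-x^2)$. We normalize $X(R)=1$. Consider a ray emitted at an angle $\vartheta$ from the normal and at azimuth $\psi$, and put $\xi=\sin\theta\sin\psi$. At emission,

$$
\sin\vartheta=k\sqrt{\Delta_R},\qquad \frac{\mathrm dx}{\mathrm d\sigma}=-k\sin\theta\cos\psi,\qquad Y=k\xi,\qquad E=\frac{1+ak\xi}{\Sigma}. \tag{4}
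$$

Lambert's law is then the uniform distribution $(\Delta_R/\pi)\,k\,\mathrm dk\,\mathrm d\psi$ on the disc $k<\Delta_R^{-1/2}$.

With $z=r^2-R^2$ we have $X=1+Ez$, and

$$
X-k\sqrt\Delta=\frac{\Sigma+z}{\Sigma}\,(1-kF),\qquad F=\frac{\Sigma\sqrt\Delta-a\xi z}{\Sigma+z}. \tag{5}
$$

The ray escapes if $k<k_c\equiv1/\max_{r\ge R}F$, and returns if $k>k_c$.

Let $p(x)$ be the escaping fraction of the emitted corotating energy. Let $w(x)$ be the energy reaching infinity per unit of emitted corotating energy. Since $E/(E-\Omega L_z)=(R^2+a^2)E$ in our normalization,

$$
p=\Delta_R\,\overline{k_c^2},\qquad
w=\Delta_R\,\frac{R^2+a^2}{\Sigma}\;\overline{k_c^2+\tfrac23a\xi k_c^3}, \tag{6}
$$

where the bar averages over $\psi$. Energy shifts of escaping photons have been studied before, for instance in [15]. At $a=0$ and small $\mu$, both functions equal $27\mu/4$. The factor of two relative to Eq. (1) is the usual projected-area weight of thermal emission.

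**Bounds at any radius.** Since $k_c$ is nondecreasing in $\xi$, the cubic term in Eq. (6) has nonnegative average. Hence $w\ge p$, strictly so off the axis if $a\neq0$.

For $\xi\ge0$ we have $F\le(R^2+a^2)\sqrt\Delta/(r^2+a^2)$. Using $r-M\ge\sqrt\Delta$,

$$
r^2+a^2=\Delta+2Mr\ge\Delta+2M\sqrt\Delta+2M^2\ge2(1+\sqrt2)M\sqrt\Delta .
$$

Keeping only this half of the directions gives

$$
w\ge p\ge p_0\equiv\frac{2(1+\sqrt2)^2M^2\Delta_R}{(R^2+a^2)^2}. \tag{7}
$$

**Regularity.** In terms of $v=z/(\Sigma+z)$ we have $F=(1-v)\sqrt\Delta-a\xi v$, so that

$$
\partial_v^2F=\frac{\Sigma^2}{(1-v)^3}\,\partial_z^2\sqrt\Delta<0 .
$$

The sign holds because $\sqrt\Delta$ is increasing and concave in $r$, while $r$ is strictly concave in $z$. Moreover $\partial_vF\to-\infty$ as $v\to1$, and $\partial_vF>0$ at $v=0$ for small $\mu$.

The maximum of $F$ is therefore unique, interior and nondegenerate. Its position and value depend smoothly on $(R,x,\xi)$, down to $R=r_+$. The averages in Eq. (6) are even in $\sin\theta$, so they are smooth in $x$. For small $\mu$ we conclude that

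$$
c\mu\le p\le w\le C\mu,\qquad \|p\|_{C^3}+\|w\|_{C^3}\le C\mu. \tag{8}
$$

**Explicit coefficients.** The limits of $p/\mu$ and $w/\mu$ as $\mu\to0$ follow by setting $R=r_+$ in $k_c$. In that case $\Delta=z-2M(r-r_+)$ and $r-r_+\ge z/2r_+-z^2/8r_+^3$. Thus $\Delta\le\alpha z+\gamma z^2$, with $\alpha=\zeta/2r_+$ and $\gamma=M/4r_+^3$, and

$$
X^2-k^2\Delta\ge1+(2E-\alpha k^2)z+(E^2-\gamma k^2)z^2 .
$$

The ray escapes whenever the discriminant is negative, that is, when $\alpha^2k^2-4\alpha E+4\gamma<0$. By Eq. (4) this condition describes a disc in the plane $(k\cos\psi,k\sin\psi)$. With $q=1+a^2x^2/r_+^2$, its center and squared radius are

$$
\Big(0,\ \frac{4a\sin\theta}{\zeta r_+q}\Big),\qquad \frac{4M(8-4q-q^2)}{\zeta^2r_+q^2}.
$$

The energy $E$ is affine on this plane and nonnegative on all escaping rays. Integrating over the disc alone gives

$$
\lim_{\mu\to0}\frac w\mu\ \ge\ \frac{8M^2}{r_+^2}\,\frac{8-4q-q^2}{q^3}\left[1+\frac{4r_-(1-x^2)}{\zeta q}\right]. \tag{9}
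$$

At $a=0$ the right-hand side is 6, against the exact value 6.75. Where it is positive, it decreases with $|x|$.

Upper bounds follow by evaluating $F$ at one radius. On the axis, $r=3M$ gives $k_c\le\sqrt{27}/2r_+$. At any latitude, $r=r_++\zeta/16$ gives $\sqrt\Delta\ge\zeta/4$, $a\xi z/\Sigma\le33\zeta/256$ and $(\Sigma+z)/\Sigma\le289/256$, so that $F>\zeta/10$. Hence

$$
\lim_{\mu\to0}\frac{w(\pm1)}{\mu}\le\frac{27\zeta^2}{4r_+^2},\qquad \lim_{\mu\to0}\frac p\mu\le100. \tag{10}
$$

### C. Returning rays

Specular reflection only reverses $\mathrm dr/\mathrm d\sigma$. A trapped ray therefore stays trapped, and $x(\sigma)$ continues smoothly through each bounce. The number $n\ge1$ of flights before the ray is absorbed or thermalized has probability $(1-\Gamma)\Gamma^{n-1}$.

Let $x_n$ and $t_n$ be the position and elapsed time after these flights. For a timescale $T$, define

$$
\mathcal Kf(x)=\mathbb E\big[\mathbf 1_{k>k_c}\,e^{-t_n/T}f(x_n)\big], \tag{11}
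$$

where the expectation is over $n$ and the direction of emission at $x$. We also define

$$
\tau=\frac{4(r_+^2+a^2)}{(1-\Gamma)\zeta},\qquad
D=\frac{4(1+\Gamma)}{(1-\Gamma)^2}\,\mu\Lambda,\qquad
\mathcal Af=\Sigma\,\partial_x\!\left(\frac{1-x^2}{\Sigma}\,\partial_xf\right). \tag{12}
$$

We now show that, for small $\mu$ and $\tau\le T\le\infty$,

$$
\mathcal Kf=\Big(1-p-\frac\tau T\Big)f+D\mathcal Af+\rho,\qquad
|\rho|\le C\mu\|f'\|_{C^2}+C\frac\tau T\Big(\frac\tau T+\sqrt\mu\Big)\|f\|_{C^1}. \tag{13}
$$

Fix a large constant $k_0>\max k_c$. We call a flight short if $k\ge k_0$, and long if $k_c<k<k_0$.

**Short flights.** Here $|E|\le Ck$. For $R\le r\le r_++2/(\zeta k^2)$ we have $X=1+O(1/k)$, and $y=k\sqrt\Delta/X$ satisfies

$$
\frac{\mathrm dy}{\mathrm dr}=\frac{\zeta y}{2\Delta}\,[1+O(1/k)].
$$

Within this range $y$ increases from $\sin\vartheta$ to its turning value 1. We use $\mathrm d\sigma=\mathrm dr/(X\sqrt{1-y^2})$, $\Delta=y^2X^2/k^2$ and $|Y|\le k$. The Mino duration of one flight is

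$$
\sigma_1=\frac{4}{\zeta k^2}\int_{\sin\vartheta}^1\frac{y\,\mathrm dy}{\sqrt{1-y^2}}\,[1+O(1/k)]=\frac{4\cos\vartheta}{\zeta k^2}\,[1+O(1/k)]. \tag{14}
$$

In the same way, since $\int_{\sin\vartheta}^1\mathrm dy/(y\sqrt{1-y^2})=\operatorname{artanh}\cos\vartheta$,

$$
t_n=\frac{4n(r_+^2+a^2)}{\zeta}\operatorname{artanh}(\cos\vartheta)\,[1+O(1/k)]+O(n/k). \tag{15}
$$

The angular motion obeys $x_{\sigma\sigma}=-k^2x-2aExY$, and its first three derivatives are $O(k)$, $O(k^2)$ and $O(k^3)$. Taylor's theorem gives

$$
f(x_n)-f(x)=n\sigma_1x_\sigma f'+\tfrac12n^2\sigma_1^2\,(x_\sigma^2f''+x_{\sigma\sigma}f')+O(n^3k^{-3})\|f'\|_{C^2}. \tag{16}
$$

The exact $\sigma_1$ depends on $\psi$ only through $\sin\psi$, whereas $x_\sigma\propto\cos\psi$. The first term therefore averages to exactly zero. For the second term, Eq. (4) gives

$$
\overline{x_\sigma^2}=\tfrac12k^2(1-x^2),\qquad
\overline{x_{\sigma\sigma}}=-k^2x\,\frac{R^2+a^2}{\Sigma}.
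$$

These combine into $\tfrac12k^2\mathcal Af$, because

$$
\mathcal Af=(1-x^2)f''-Bf',\qquad B=\frac{2x(R^2+a^2)}{\Sigma}. \tag{17}
$$

The average of Eq. (16) over $\psi$ is thus $4n^2\cos^2\vartheta\,\mathcal Af/(\zeta^2k^2)$, up to an error $O(n^3k^{-3})\|f'\|_{C^2}$. We integrate with the weight $2\Delta_Rk\,\mathrm dk$, using

$$
\int_{k_0}^{\Delta_R^{-1/2}}(1-\Delta_Rk^2)\,\frac{\mathrm dk}k=\frac\Lambda2+O(1),\qquad \mathbb E\,n^2=\frac{1+\Gamma}{(1-\Gamma)^2}.
$$

The result is

$$
\mathbb E\big[\mathbf 1_{\rm short}\,(f(x_n)-f(x))\big]=D\mathcal Af+O(\mu)\|f'\|_{C^2}. \tag{18}
$$

**Long flights.** These have total probability $O(\mu)$, so including them only changes the error term in Eq. (18). Their turning points lie below the maximum of $F$, in a bounded range of $r$. Eqs. (3) and (5) then give

$$
t_n\le Cn\int\frac{\mathrm dr}{\Delta\sqrt{1-kF}},
$$

where the integral runs from $R$ to the turning point. At fixed $r$, the integral of $(1-kF)^{-1/2}$ over the allowed values of $k<k_0$ is uniformly bounded. Integrating in $k$ first, we obtain $\mathbb E[\mathbf 1_{\rm long}t_n]=O(\mu\Lambda)$.

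**Flight times.** We have $\int_0^1 2s\operatorname{artanh}s\,\mathrm ds=1$, $\mathbb E\,n=1/(1-\Gamma)$ and $1/k=\sqrt{\Delta_R}/\sin\vartheta$. On short flights $|x_n-x|\le Cn/k$. Eq. (15) and the bound on long flights therefore imply

$$
\mathbb E[\mathbf 1_{k>k_c}t_n]=\tau+O(\sqrt\mu),\qquad
\mathbb E[\mathbf 1_{\rm short}t_n^2]=O(1),\qquad
\mathbb E[\mathbf 1_{k>k_c}t_n|x_n-x|]=O(\sqrt\mu). \tag{19}
$$

In Eq. (11) we now write $e^{-s}=1-(1-e^{-s})$ with $s=t_n/T$, and use $0\le s-(1-e^{-s})\le\min(s,s^2/2)$. Eqs. (18) and (19) then prove Eq. (13).

By Eq. (15), a fixed fraction of the flights last longer than $c\tau$. Together with Eqs. (8) and (19), this also gives

$$
c\,(\mu+\tau/T)\le1-\mathcal K1\le C\,(\mu+\tau/T). \tag{20}
$$

For $\Gamma=0$, the mean flight time $\tau$ is twice the inverse surface gravity of the would-be horizon. It equals $8M$ at $a=0$. The value $9.33M$ in [5] corresponds to a uniform average over $\vartheta$.

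## III. Accretion and re-emission

### A. Energy balance

Let accretion start at $t=0$. Let $u(t,x)$ be the azimuthal average of $N^4I$ for the thermal emission, normalized so that the emitted corotating power is $W\langle u\rangle$.

The isometry $(t,\varphi)\to(-t,-\varphi)$ turns incoming rays traced backward into outgoing rays traced forward, and preserves the Lambert weight. The transfer equation is therefore

$$
u(t,x)=\tilde\Gamma\,\mathbb E\left[j(x)\,\mathbf 1_{t>t_{\rm d}}+\frac{\mathbf 1_{k>k_c}}{1-\Gamma}\,u(t-t_{\rm d}-t_n,x_n)\right], \tag{21}
$$

with $u=0$ for $t<0$.

We use the transform $\hat u=T^{-1}\int_0^\infty e^{-t/T}u\,\mathrm dt$. It also gives the present state of a source whose accretion rate has been growing as $e^{t/T}$. The steady state corresponds to $T=\infty$. Define

$$
1+\kappa_{\rm e}=\frac{1-\Gamma}{\tilde\Gamma\;\mathbb E\,e^{-t_{\rm d}/T}},\qquad \mathcal G=(1+\kappa_{\rm e}-\mathcal K)^{-1}.
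$$

Any delay enters only through $\kappa_{\rm e}\ge0$. Without delay, or in the steady state, $\kappa_{\rm e}=\kappa/\tilde\Gamma$. Since $\mathcal K$ preserves positivity and $\mathcal K1\le1-p_0$, the Neumann series for $\mathcal G$ converges and $\mathcal G$ preserves positivity.

To find the luminosity, we follow one unit of corotating energy emitted at $x$, counting escaping rays at the time of their last emission. Its yield at infinity, $Z(x)$, weighted by $e^{-t/T}$, satisfies $Z=w+\mathcal KZ/(1+\kappa_{\rm e})$. The first emission has strength $(1-\Gamma)Wj/(1+\kappa_{\rm e})$. Together with Eq. (21), this gives

$$
\hat u=(1-\Gamma)\,\mathcal Gj,\qquad \hat L_\infty=(1-\Gamma)\,W\,\langle j\,\mathcal Gw\rangle. \tag{22}
$$

In the steady state $\mathcal K1=1-p$, so $\mathcal G(\kappa_{\rm e}+p)=1$. Positivity and Eq. (7) yield our first result:

$$
\boxed{\ \frac{L_\infty}{\dot M-\Omega\dot J}\ \ge\ (1-\Gamma)\min_x\frac{\tilde\Gamma w}{\kappa+\tilde\Gamma p}\ \ge\ \frac{(1-\Gamma)\tilde\Gamma p_0}{\kappa+\tilde\Gamma p_0}\ } \tag{23}
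$$

The structure of Eq. (1) thus survives as an exact lower bound. It holds for every subextremal spin, radius and accretion geometry, with no assumption about the temperature distribution. The first inequality is an equality at $a=0$.

### B. The ultracompact limit

The operator $-\mathcal A$ is self-adjoint for the average (2). Let $\phi_l$ be its orthonormal eigenfunctions and $\lambda_l$ its eigenvalues, with $\phi_0=1$ and $\lambda_0=0$. We write $h_l=\langle h\phi_l\rangle$.

The weight $1/\Sigma$ varies by a factor $1+a^2/R^2<2$. Comparison with the Legendre operator by the min–max principle gives

$$
\frac{l(l+1)}{1+a^2/R^2}\le\lambda_l\le\Big(1+\frac{a^2}{R^2}\Big)\,l(l+1). \tag{24}
$$

Define a loss rate $\beta$ and an error parameter $\delta$ by

$$
\beta=\kappa_{\rm e}+\frac\tau T,\qquad \delta=\frac{\mu}{\beta+D}+\frac\tau T+\sqrt\mu. \tag{25}
$$

For small $\mu$ and any smooth $h$, we claim that

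$$
\left|\,\mathcal Gh-\frac{\langle h\rangle}{\beta+\langle p\rangle}-\sum_{l\ge1}\frac{h_l\phi_l}{\beta+\lambda_lD}\,\right|\le\frac{C\delta\,\|h\|_{C^3}}{\beta+\mu}, \tag{26}
$$

uniformly in $x$, $\kappa_{\rm e}\ge0$ and $T\ge\tau$. The proof uses the standard method of a corrector and a maximum principle.

**Derivative estimate.** Suppose that $\langle h\rangle=0$, and let $f$ be the solution of $(\beta-D\mathcal A)f=h$ with $\langle f\rangle=0$. It is smooth on $[-1,1]$, because the equation is the axisymmetric reduction of an elliptic equation on the sphere. Differentiating Eq. (17) $m\ge1$ times gives

$$
(\mathcal Af)^{(m)}=(1-x^2)f^{(m+2)}-(B+2mx)f^{(m+1)}-[m(m-1)+mB']f^{(m)}+\dots,
$$

where the omitted terms involve only $f',\dots,f^{(m-1)}$. Here

$$
B'=\frac{2(R^2+a^2)(R^2-a^2x^2)}{\Sigma^2}\ge c .
$$

At a maximum of $f^{(m)}$ the first two terms are nonpositive. This includes the endpoints, where $B+2mx$ has the sign of $x$. The same reasoning applies to $-f^{(m)}$. In the supremum norm, therefore,

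$$
(\beta+cD)\|f^{(m)}\|\le\|h^{(m)}\|+CD\sum_{1\le i<m}\|f^{(i)}\| .
$$

Induction, together with $\|f\|\le2\|f'\|$, gives $\|f\|_{C^3}\le C\|h\|_{C^3}/(\beta+D)$.

**Approximate solution.** Now let $h$ be arbitrary, with $\|h\|_{C^3}=1$. Set $U=U_0+U_1+U_2$, where

$$
U_0=\frac{\langle h\rangle}{\beta+\langle p\rangle},\quad
U_1=(\beta-D\mathcal A)^{-1}(h-\langle h\rangle),\quad
U_2=-U_0\,(\beta-D\mathcal A)^{-1}(p-\langle p\rangle).
$$

The derivative estimate and Eq. (8) give

$$
|U_0|\le\frac C{\beta+\mu},\qquad \|U_1\|_{C^3}\le\frac C{\beta+D},\qquad \|U_2\|_{C^3}\le\frac{C\mu}{(\beta+\mu)(\beta+D)}.
$$

Substitution shows that $(\beta+p-D\mathcal A)U=h+p(U_1+U_2)$. By Eq. (13),

$$
(1+\kappa_{\rm e}-\mathcal K)U-h=p(U_1+U_2)-\rho=O(\delta),
$$

where we have used $\tau/T\le\beta$ and $D\ge\mu$.

Positivity and Eq. (20) imply $\|\mathcal G\|\le C/(\beta+\mu)$. Hence $|\mathcal Gh-U|\le C\delta/(\beta+\mu)$. The term $U_2$ obeys the same bound, which proves Eq. (26).

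**Luminosity.** Taking $h=j$, for smooth $j$, gives the temperature pattern. For the luminosity we take $h=w$. By Eqs. (8) and (20), $\mathcal Gw$ is bounded above and below by multiples of $\mu/(\beta+\mu)$. The error in Eq. (26) is then a relative error, and Eq. (22) gives our main result:

$$
\boxed{\ \frac{\hat L_\infty}{\dot M-\Omega\dot J}=(1-\Gamma)\left[\frac{\langle w\rangle}{\beta+\langle p\rangle}+\sum_{l\ge1}\frac{j_l\,w_l}{\beta+\lambda_lD}\right]\big[1+O(\delta)\big]\ } \tag{27}
$$

The error is uniform over all accretion distributions, including arbitrarily thin rings. It vanishes as $\mu\to0$ and $\tau/T\to0$, whatever the absorption and the delay. The constants are not uniform as $a\to M$, so statements about extremal spin refer to taking $\mu\to0$ first.

### C. Pattern, timescale and efficiency

Several limits display the content of these equations.

- **Equilibrium pattern.** For $\beta=O(\mu)$, $\hat u$ is uniform up to a relative error $O(1/\Lambda)$. With axisymmetric accretion, the local temperature is then proportional to $1/N\propto(r_+^2+a^2\cos^2\theta)^{-1/2}$. This is Tolman's law in the corotating frame. The temperature seen along a ray is proportional to $(1-\Omega L_z/E)^{-1}$, so a rotating surface does not look like a single blackbody even in equilibrium.

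- **Relaxation time.** Take $t_{\rm d}=0$, and let $\mu\to0$ with $\kappa_{\rm e}/D$ and $Dt/\tau$ fixed. The function $u(\cdot,x)$ is nondecreasing. For such functions, convergence of the Laplace transforms implies convergence at every continuity point of the limit [16]. Eq. (26) therefore gives
$$
u(t,x)\simeq(1-\Gamma)\sum_{l\ge0}\frac{1-e^{-(\kappa_{\rm e}+\lambda_lD)t/\tau}}{\kappa_{\rm e}+\lambda_lD}\,j_l\,\phi_l(x). \tag{28}
$$
Radiation smooths out the $l$th multipole on the timescale
$$
t_l=\frac{\tau}{\lambda_lD}=\frac{1-\Gamma}{1+\Gamma}\;\frac{r_+^2+a^2}{\zeta\,\lambda_l\,\mu\ln(1/\mu)}. \tag{29}
$$
This is shorter than the escape time $\tau/\langle p\rangle$ only by a factor of order $\Lambda$. It is far longer than the flight time, at most of order $M\Lambda$ for typical rays, on which the arguments of [1,3] rely. Almost all rays do return, but they typically land a distance of order $\ell$ from where they started.

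- **Efficiency.** For $\kappa=\Gamma=0$, the steady luminosity tends to $\eta\,(\dot M-\Omega\dot J)$, where $\eta=\lim_{\mu\to0}\langle w\rangle/\langle p\rangle$. The first bound in Sec. II B gives $\eta>1$ for every $a\ne0$. Eqs. (9) and (10) show that $\eta$ diverges at least as fast as $(1-a^2/M^2)^{-1/2}$. For $\dot J=0$ the surface emits more than it accretes, and the excess comes from its spin.

- **Delayed re-emission.** If $\kappa=0$ and $t_{\rm d}\ll T$, then $\kappa_{\rm e}\simeq\mathbb E\,t_{\rm d}/T$. The delay replaces $\tau$ by $\tau+\mathbb E\,t_{\rm d}$. This derives the replacement that was conjectured and checked numerically in [8]. Eq. (27) also covers delays comparable to or longer than $T$.

- **Local re-emission.** For $\beta\gg D$, the derivative estimate gives $\beta(\beta-D\mathcal A)^{-1}w=w+O(\mu D/\beta)$. Eq. (27) reduces to
$$
\hat L_\infty\simeq(1-\Gamma)\,(\dot M-\Omega\dot J)\,\frac{\langle jw\rangle}{\beta}. \tag{30}
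$$
Energy is re-emitted where it was deposited. The relevant average is taken over the footprint of the flow, and it involves $w$ rather than the escape probability.

### D. Constraints from Sgr A*

We adopt the limit $L_\infty/\dot M\lesssim10^{-3}$, inferred from [6] in [8]. When $W$ is comparable to $\dot M$ and $\Gamma$ is not close to 1, the boundary of the allowed region lies at $\beta\sim10^3\langle jw\rangle$. Eq. (30) applies there, and smaller losses only increase the luminosity. Without delay, the constraint is

$$
\frac{\mu}{\kappa/\tilde\Gamma+\tau/T}\ \lesssim\ \frac{10^{-3}}{(1-\Gamma)\,\langle jw/\mu\rangle}\;\frac{\dot M}{\dot M-\Omega\dot J}. \tag{31}
$$

The calculations in [1,7,8] have $27/8$ in place of $\langle jw/\mu\rangle$, and lack the last factor. Table I bounds the new coefficient.

**Table I.** Mean flight time for $\Gamma=0$, and limiting values of $w/\mu$. For $a\neq0$, the bounds are evaluations of Eqs. (9) and (10), rounded conservatively.

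| $a/M$ | $\tau/M$ | Equator | Within $30^\circ$ of the equator | Pole |
|---|---|---|---|---|
| 0 | 8 | 6.75 | 6.75 | 6.75 |
| 0.5 | 8.6 | ≥ 9.0 | ≥ 7.7 | ≤ 5.9 |
| 0.9 | 13.2 | ≥ 41 | ≥ 19 | ≤ 2.5 |
| 0.94 | 15.7 | ≥ 64 | ≥ 25 | ≤ 1.8 |
| 0.998 | 67.3 | ≥ 650 | ≥ 121 | ≤ 0.096 |

Consider $a=0.94M$, $\Gamma=0$, $\kappa\gg\tau/T$, and accretion within $30^\circ$ of the equator. Then

$$
\frac{(1-\kappa)\,\mu}{\kappa}\lesssim4\times10^{-5}\,\frac{\dot M}{\dot M-\Omega\dot J}, \tag{32}
$$

whereas Eq. (1) gives $3\times10^{-4}$ with the same data. At $\dot J=0$ the constraint is at least 7 times stronger, and at least 35 times stronger for $a=0.998M$. Prograde angular momentum reduces this gain and retrograde angular momentum increases it. Polar accretion onto a rapidly spinning object is less constrained than Eq. (1) suggests.

Refs. [7,9] argue that a surface-averaged escape probability is adequate at moderate spin, up to $a\simeq0.9M$ according to [7]. At that spin, however, $w$ already differs by a factor above 16 between the equator and the poles.

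The thermalization assumption fails even without rotation. Take $a=\Gamma=0$, for which the observational limit requires $\beta\gtrsim6.7\times10^3\mu$. By Eq. (26), the fraction of the $l$th multipole of the accretion pattern that survives in the emission is

$$
\frac{\beta+p}{\beta+4l(l+1)\mu\Lambda}\ \gtrsim\ \left[1+\frac{l(l+1)\Lambda}{1680}\right]^{-1}. \tag{33}
$$

For the quadrupole this exceeds 0.8 if $\mu\ge10^{-24}$, the consistency bound of [1,17]. It exceeds 0.5 even at $\mu=10^{-91}$, which corresponds to a Planckian $\ell$.

With $M\simeq20$ s and $\mu=10^{-18}$, Eq. (29) gives $t_2\simeq5\times10^9$ yr. Lensing cannot erase the large-scale footprint of the flow on a surface that is dark enough to be allowed.

## IV. Conclusion

We have replaced the one-zone description of an accreting quasi black hole with a solution of its radiative transfer equation. Eq. (23) is an exact lower bound on the steady luminosity. Eq. (27) gives the luminosity of an ultracompact surface for any subextremal spin, absorption, delay and accretion geometry, with a controlled error. Eqs. (26) and (29) determine the equilibrium pattern and the time needed to reach it. Rotation strengthens the constraint on $\mu/\kappa$ for equatorial flows of low angular momentum.

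These results hold within the model of Sec. II A, which shares the main idealizations of [1,7–9]. It omits heat conduction inside the object, the backreaction of the radiation, and low-frequency superradiant modes. If accreted baryons form an opaque atmosphere, as argued in [18], the emitting surface moves outward and a separate analysis is needed. Strong absorption still evades the test.

The numbers in Sec. III D are leading-order values, since we have not computed the constants in the error bounds. They also use an observational limit derived for a single-temperature spectrum. The emission found here has a range of temperatures, and fitting it directly to the infrared data is the natural next step.
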